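\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UE}{\mathrm{UE}}
\newcommand{\Erg}{\mathrm{Erg}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Rot}{\mathrm{Rot}}
\newcommand{\Tow}{\mathcal{T}}

\begin{document}
\title[Connectivity of sets of IETs]{Local and higher connectivity of the set of uniquely ergodic IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
An interval exchange transformation (\emph{IET}) cuts an interval into $n$ pieces and translates them into the order given by a permutation $\pi$. Once $\pi$ is fixed, the IETs of unit length form a simplex $\Delta_\pi$. As in \cite{CH14}, pieces may have length zero, so the simplex is closed. This article is about the topology of the sets
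\[ \UE(\pi)\subset\Erg(\pi)\subset\Min(\pi)\subset\Delta_\pi \]
of IETs which are uniquely ergodic, ergodic for Lebesgue measure, and minimal. Throughout, $\pi$ is irreducible. The smallest of these sets is large both in measure and topologically:

\begin{thm*}[Masur \cite{M82}, Veech \cite{V82}]
The set $\UE(\pi)$ has full measure in $\Delta_\pi$.
\end{thm*}
\begin{thm*}[Chaika--Hensel \cite{CH14}]
If $n\geq4$ and $\pi$ is non-degenerate, then $\UE(\pi)$ is path-connected.
\end{thm*}

Chaika and Hensel record a question of Bestvina, whether $\UE(\pi)$ is more highly connected when $n\geq5$, and they ask whether $\Min(\pi)$ is path-connected \cite[Questions 1 and 2]{CH14}. More is known for foliations on surfaces. The uniquely ergodic foliations form a path-connected and locally path-connected set in genus at least $5$, and in genus at least $2$ with punctures \cite{CH19}. Gabai \cite{G14} showed that ending lamination space is $(k-1)$-connected and locally $(k-1)$-connected when the sphere of projective measured laminations has dimension $2k+1$. The paths in these results are free to leave the orientable foliations, so they do not give paths of IETs.

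For irrational $\alpha\in(0,1)$, let $\Tow_\alpha(\pi)\subset\UE(\pi)$ be the set of IETs which are towers over a rotation by a number in the $SL_2(\ZZ)$-orbit of $\alpha$. (Towers and the genus of a permutation are defined in Section~\ref{sec:iets}.) Our main result is

\begin{thm}\label{thm:main}
Let $\pi$ be irreducible and let $\alpha\in(0,1)$ be irrational. If $\pi$ has genus at least $2$, then
\begin{enumerate}[(i)]
\item every set $X$ with $\Tow_\alpha(\pi)\subset X\subset\Erg(\pi)$ is path-connected and locally path-connected, and in particular $\UE(\pi)$ is;
\item $\Min(\pi)$ is path-connected.
\end{enumerate}
If $\pi$ has genus $1$, then none of these sets is connected.
\end{thm}

Non-degenerate permutations on at least $4$ letters have genus at least $2$. So this contains the theorem of Chaika and Hensel, which we do not use, and (ii) answers their second question. The paths in (i) are polygonal away from their endpoints. A given IET lies in $\Tow_\alpha(\pi)$ for only countably many $\alpha$, since the rotation number of an induced map is a ratio of integer combinations of the lengths. Hence (i) also applies to the complement in $\UE(\pi)$ of any countable set.

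Gabai's theorem suggests that the connectivity of $\UE(\pi)$ should grow with the genus. This is false, both globally and locally. Call a loop in $\UE(\pi)$ \emph{essential} if it is nonzero in $H_1(\Min(\pi);\ZZ)$. Such a loop cannot be contracted in any of our three sets. Call $\pi$ \emph{hyperelliptic} if it lies in the Rauzy class of the \emph{symmetric} permutation $j\mapsto n+1-j$.

\begin{thm}\label{thm:loops}
Let $\pi$ be irreducible of genus at least $2$.
\begin{enumerate}[(i)]
\item If $\pi$ has genus $2$ or is hyperelliptic, then every nonempty open subset of $\UE(\pi)$ contains an essential loop.
\item If there are $i<j<j+1<k$ with $\pi(i)>\pi(j)>\pi(j+1)>\pi(k)$ and $\pi(j)=\pi(j+1)+1$, then some point of $\UE(\pi)$ lies on arbitrarily small essential loops.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:many}
Every Rauzy class of genus at least $2$ contains a permutation for which $\UE(\pi)$ is neither simply connected nor locally simply connected. The proportion of such permutations among all permutations of $n$ letters is at least $1-1/e-o(1)$.
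\end{cor}

Thus no hypothesis on $n$, on the genus, or on the Rauzy class allows one to replace path-connectivity by simple connectivity in Theorem~\ref{thm:main}. In this sense the answer to Bestvina's question is negative.

Intervals of length zero cannot be dispensed with either. For every $\pi$, the minimal IETs with positive lengths form a disconnected set (Proposition~\ref{prop:wall}). The same observation gives a negative answer to \cite[Question 5]{CH14} on arational foliations.

\subsection*{Outline of proof}
A $3$-IET is induced from a rotation \cite{KS67}, and the rotation number is constant along line segments. Chaika and Hensel use these segments to pass between $4$-letter faces of $\Delta_\pi$. Inside those faces they build paths by an infinite subdivision. We use nothing but the segments.

In Section~\ref{sec:towers} we show that a point on an edge of a deep Rauzy simplex can be moved along such segments to an edge of any earlier simplex, without increasing a linear function of our choice. The permutation $(4321)$ then lets us change any initial part of the continued fraction expansion of a point on an edge. In Section~\ref{sec:local} the ergodic theorem supplies a linear function which keeps these paths close to a given ergodic IET. Theorem~\ref{thm:main} follows in Section~\ref{sec:connecting}.

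In Section~\ref{sec:four} we detect loops by winding numbers around sets of codimension two which contain no minimal IET. In Section~\ref{sec:hyp} we treat the hyperelliptic classes, by building a cocycle from the itineraries of the discontinuities.

\subsection*{Questions}
Theorem~\ref{thm:loops} does not cover every permutation, and we leave the following open.
\begin{ques}
Is there any $\pi$ for which $\UE(\pi)$ is simply connected?
\end{ques}
\begin{ques}
Is $\Min(\pi)$ locally path-connected in genus at least $2$?
\end{ques}

\section{Interval Exchanges, Rauzy Moves and Charts}\label{sec:iets}
A general reference for this section is \cite{Vi06}. We write a permutation as two orderings of a set of letters, the \emph{top} and \emph{bottom rows}. It is \emph{irreducible} if no proper nonempty set of letters is initial in both rows. Given a nonzero vector $\lambda\geq0$, the IET $T_\lambda$ takes half-open intervals $I_a$ of lengths $\lambda_a$ from the top order to the bottom order. We use the $1$-norm. When a vector $\lambda$ is treated as a point of $\Delta_\pi$, we mean $\lambda/|\lambda|$. Open balls in $\Delta_\pi$ are written $B(x,\epsilon)$.

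Two letters \emph{cross} if the rows order them differently. Define an alternating form by $\omega(e_a,e_b)=1$ if $a,b$ cross and $a$ comes first on top, and $\omega(e_a,e_b)=0$ if they do not cross. Then $T_\lambda$ translates $I_a$ by $\omega(e_a,\lambda)$. The \emph{genus} of $\pi$ is half the rank of $\omega$.

We say that $T$ is a \emph{tower over} $S$ if some half-open subinterval meets every orbit of $T$, and the first return map to it is $S$ up to translation and scaling. In that case $T$ is minimal, ergodic or uniquely ergodic exactly when $S$ is. Every IET splits into periodic and minimal components, each a finite union of intervals \cite[\S14.5]{KH95}. So ergodic IETs are minimal.

In an irreducible permutation the last letters of the two rows cross. A \emph{right move} declares one of them the \emph{winner} and the other the \emph{loser}. It takes the loser from the end of its row and puts it directly after the winner in that row. A \emph{left move} is the mirror image of this. Moves preserve irreducibility and genus.

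\begin{defin}
A \emph{chart} is a permutation with a vector in $\ZZ^n$, called a \emph{vertex}, attached to each letter. It must be obtained from $\pi$ and the standard basis by finitely many operations of two kinds: deleting a letter, or making a move and adding the vertex of the winner to that of the loser. A \emph{cell} is a chart obtained by right moves alone.
\end{defin}

We identify letters with their vertices, and a chart with the simplex its vertices span. The two right moves cut an irreducible chart in two, as do the two left moves. A point lies in the half whose winner has the larger coordinate, and in both halves if there is a \emph{tie}. Its new coordinates come from subtracting the loser's coordinate from the winner's. Following a point by right moves is \emph{Rauzy induction}. We use these standard facts \cite{V78,V82,Vi06}.

\begin{enumerate}[(R1)]
\item In a chart with permutation $\rho$, the values of $\omega$ on the vertices are those of the form of $\rho$. The IET of a point $\sum\lambda_vv$ with $\lambda\geq0$ is a tower over the IET with permutation $\rho$ and lengths $\lambda$. The vertex $v$ counts the visits to the intervals $I_a$ which a point of the base interval $v$ makes before it returns.
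\item Suppose that the Rauzy induction of a positive vector never meets a tie, as happens when its coordinates are rationally independent. Then every letter wins infinitely often and the coordinates tend to $0$. If the IET is uniquely ergodic, the cells shrink to the given point.
\item Every nonempty open subset of $\Delta_\pi$ contains a cell. Up to renaming letters, its permutation can be any given member of the Rauzy class.
\end{enumerate}
The last fact follows from (R2), the Masur--Veech theorem and the strong connectivity of Rauzy diagrams.

\begin{lem}\label{lem:standard}
Let $v,w$ be vertices of a cell with $\omega(v,w)=1$.
\begin{enumerate}[(i)]
\item There is a sequence of right moves, in which neither $v$ nor $w$ loses, after which they are the last letters of the two rows.
\item If the genus is at least $2$, the cell contains a chart with top row $v,p,q,w$ and bottom row $w,q,p,v$.
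\end{enumerate}
\end{lem}
\begin{proof}
By (R2) we can make moves until one of $v,w$ is last in some row, and neither is involved before then. Say it is $v$. Then $w$ follows $v$ in the other row, and we let $v$ win until $w$ is last. This proves (i).

Next carry out the mirror procedure with left moves. These keep $v,w$ last, so afterwards the top row has the form $v\cdots w$ and the bottom row has the form $w\cdots v$. If no two of the other letters crossed, they would all have the same row in the matrix of $\omega$, which would then have rank at most $3$. So we can keep a crossing pair $p,q$ and delete the rest.
\end{proof}

\section{Paths of Towers over a Rotation}\label{sec:towers}
In this section and the next, $\pi$ has genus at least $2$. For a positive vector $\theta\in\RR^2$, let $\Rot(\theta)$ be the exchange of two intervals of lengths $\theta_1,\theta_2$. A \emph{word} is a product of the matrices
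\[ L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\1&1\end{pmatrix}. \]
For every word $u$, the map $\Rot(u\theta)$ is a tower over $\Rot(\theta)$. A vector $\theta$ of irrational slope has an infinite expansion in $L$ and $R$, whose prefixes are the words $u$ with $u^{-1}\theta$ positive. Both letters occur in it infinitely often. Let $O$ be the dense set of positive vectors whose expansion has a tail in common with that of $(1-\alpha,\alpha)$.

\begin{defin}
An \emph{edge} of a cell is an $n\times2$ matrix $E=(v,w)$ whose columns are vertices with $\omega(v,w)=1$. A \emph{subedge} is a matrix $Eu$ with $u$ a word. A \emph{station} on $E$ is a point $E\theta$ with $\theta\in O$. Two points are \emph{linked in $U$} if a polygonal path in $U\cap\Tow_\alpha(\pi)$ joins them.

A \emph{frame} is a non-negative $n\times2$ matrix $H$ such that $T_{H\theta}$ is a tower over $\Rot(\theta)$ for all positive $\theta$. We write $H\sim H'$ if a polygonal path of frames joins $H$ to $H'$.
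\end{defin}

Subedges are frames. If $H\sim H'$, then $Hu\sim H'u$ for every word $u$, and $H\theta$ is linked to $H'\theta$ for every $\theta\in O$. Note that $(v,w)L=(v,v+w)$ and $(v,w)R=(v+w,w)$.

Suppose that two vertices $v,p$ of a chart both cross $w$ but do not cross each other. After the other letters are deleted, $v$ and $p$ are neighbours in both rows, and so they act as a single interval. We then call them \emph{parallel}. In this case $(v,w)\sim(p,w)$ or $(w,v)\sim(w,p)$, according to the sign of $\omega(v,w)$. The next lemma treats three letters which cross pairwise.

\begin{lem}\label{lem:three}
If $v,p,w$ are vertices of a chart with $\omega(v,p)=\omega(p,w)=1$, then $(v,p)\sim(v,w)L$ and $(p,w)\sim(v,w)R$, by straight segments.
\end{lem}
\begin{proof}
Applying $(v,(1-t)p+t(v+w))$ to $\theta$ gives the lengths $(\theta_1+t\theta_2,(1-t)\theta_2,t\theta_2)$ on $v,p,w$. The right move won by $v$ gives the rows $v,w,p$ and $w,p,v$. Now $v$ has length $\theta_1$, and $w,p$ have total length $\theta_2$, so the IET is $\Rot(\theta)$. For the second segment let $w$ win instead.
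\end{proof}

\begin{lem}\label{lem:step}
Let the cell $Q'$ be obtained from $Q$ by one move, which creates the vertex $v+w$ from vertices $v,w$. Let $E$ be an edge of $Q'$ which is not a subedge of $Q$. Then, after possibly exchanging the names $v$ and $w$, the columns of $E$ are $v+w$ and a vertex $p$ of $Q$ parallel to $v$.

Form $E_0$ by substituting $p$ for $v$ in $E$, and $E_1$ by substituting $v$ for $p$. These are subedges of $Q$, and the segments from $E$ to them consist of frames. For positive $\theta$, the vector $E\theta$ is a convex combination of $E_0\theta$ and $E_1\theta$.
\end{lem}
\begin{proof}
The columns of $E$ must be $v+w$ and a vertex $p\neq v,w$. Since $\omega(p,v)+\omega(p,w)=\pm1$, the letter $p$ crosses exactly one of $v,w$, say $w$. Suppose that $E=(p,v+w)$; the other order is the same with $R$ in place of $L$. Then $E_0=(p,w)L$ and $E_1=(v,w)L$. A matrix on either segment, applied to $\theta$, gives length $\theta_2$ to $w$ and total length $\theta_1+\theta_2$ to $p$ and $v$. This is $\Rot(L\theta)$, so the matrix is a frame. Finally, $(\theta_1+\theta_2)E\theta=\theta_1E_0\theta+\theta_2E_1\theta$.
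\end{proof}

\begin{cor}[Descent]\label{cor:descent}
Let the cell $Q'$ be obtained from $Q$ by right moves, and let $H_0$ be a subedge of $Q'$. Let $\theta$ be positive and let $\phi:\RR^n\to\RR$ be linear. Then there is a polygonal path of frames $H_t$ from $H_0$ to a subedge $H_1$ of $Q$, such that $H_t\theta\in Q$ and $\phi(H_t\theta)\leq\phi(H_0\theta)$ for all $t$.
\end{cor}
\begin{proof}
Undo the moves one at a time. When Lemma~\ref{lem:step} applies to the current subedge $Eu$, pass to whichever $E_iu$ gives the smaller value of $\phi(E_iu\theta)$.
\end{proof}

\begin{prop}\label{prop:edge}
Any two stations on an edge $E$ are linked. Moreover, let $\epsilon>0$. Apart from finitely many rational points, every point $z=E\theta$ with $\theta$ positive has a neighbourhood in $E$ whose stations are linked to each other in $B(z,\epsilon)$.
\end{prop}
\begin{proof}
Let $E=(v,w)$ and take the chart $S=(v,p,q,w)$ of Lemma~\ref{lem:standard}. Applying Lemma~\ref{lem:three} to its four triples gives, inside $S$,
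\begin{equation}\label{eq:relations}
\begin{gathered}
EL\sim(v,p)\sim(v,q)L\sim ELL,\\
ER\sim(q,w)\sim(p,w)R\sim ERR,\\
ELR\sim(v,q)R\sim(p,q)\sim(p,w)L\sim ERL.
\end{gathered}
\end{equation}
If $v$ wins three right moves in $S$, the permutation is restored and $v$ is added to the other three vertices. The same holds for $w$. So for each word $u$, writing $Eu=(v_u,w_u)$, we get a symmetric chart
\[ S_u=\bigl(v_u,\ v_u+w_u+(p-v-w),\ v_u+w_u+(q-v-w),\ w_u\bigr), \]
and $S_{us}\subset S_u$ for all words $s$. The relations \eqref{eq:relations} hold in each of these charts, and they may be multiplied on the right by any word. Hence we can make the replacements $LL\leftrightarrow L$, $RR\leftrightarrow R$ and $LR\leftrightarrow RL$ anywhere in the word $s$ of $Eus$, by paths inside $S_u$. In particular $Eus\sim EuLR$ whenever $s$ contains both letters.

Any two stations in $Eu$ can be written as $Eus\eta$ and $Eus'\eta$, with the same $\eta\in O$, where each of $s,s'$ contains both letters. They are therefore linked in $S_u$. The empty word $u$ gives the first claim.

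The subedges $Eu$ with $u$ of length $k$ form a Farey subdivision of $E$, whose mesh tends to $0$ as $k\to\infty$. Also $|v_u+w_u|\geq k$. So for large $k$ all the corresponding $S_u$ have diameter less than $\epsilon$. The exceptional points are the endpoints of these subedges.
\end{proof}

\begin{cor}\label{cor:global}
Any two stations are linked.
\end{cor}
\begin{proof}
By descent, every station is linked to a station on an edge of $\Delta_\pi$ itself. Two edges of $\Delta_\pi$ with a common vertex carry linked stations, by Lemma~\ref{lem:three} or the remark on parallel letters. By Proposition~\ref{prop:edge}, it remains to see that the graph of crossings is connected.

Let $C$ be the component of the first letter of the top row, and let $b\notin C$. If a letter of $C$ precedes $b$ in one row, it does so in both. Then every letter crossing it precedes $b$ in some row. So all of $C$ precedes $b$ in both rows. By irreducibility there is no such $b$.
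\end{proof}

\section{Short Paths near an Ergodic IET}\label{sec:local}
Fix $x\in\Erg(\pi)$ with $|x|=1$. The goal of this section is

\begin{prop}\label{prop:local}
For every $\epsilon>0$ there is $\delta>0$ such that any two stations in $B(x,\delta)$ are linked in $B(x,\epsilon)$.
\end{prop}

The cells containing $x$ need not shrink, since $x$ may have zero lengths, ties, or other invariant measures. We run Rauzy induction on $x$ while deleting all letters of length zero, and call the resulting charts $F_0,F_1,\dots$. By minimality each is irreducible with at least two letters. At a tie, the two moves give the same chart after the deletion. Write $x=\sum_{w\in F_m}x_ww$, where the coefficients depend on $m$, and let $v_m$ be the vertex created at step $m$.

\begin{lem}\label{lem:ergodic}
The numbers $\sigma_m=\sum_{w\in F_m}x_w\bigl|w-|w|x\bigr|$ tend to $0$. For infinitely many $m$ we have $x_{v_m}|v_m|\geq1/n$ in $F_m$.
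\end{lem}
\begin{proof}
Each tie deletes a letter, so there are finitely many ties, and $\sum_wx_w\to0$ by (R2). Let $A_N(t)$ be the vector of frequencies with which $t,\dots,T_x^{N-1}t$ visit the intervals. For $t$ in the base interval $w$, the sum $\sum_{i<|w|}A_N(T_x^it)$ is within $2N$ of $w$. Integrating over the bases gives
\[ \sigma_m\leq2N\sum_{w\in F_m}x_w+\int_0^1|A_N(t)-x|\,dt. \]
The ergodic theorem gives the first claim.

Since $\sum x_w|w|=1$, some $w\in F_m$ has $x_w|w|\geq1/n$. Its coefficient was at least as large when it was created. A fixed vector $w$ has this property for only finitely many $m$, which gives the second claim.
\end{proof}

The next lemma is a quantitative version of the shadowing argument in \cite[\S2.1]{CH14}.

\begin{lem}\label{lem:shadow}
Fix $m\geq1$. Let $y=E\theta$, where $E$ is an edge, $\theta$ is positive and $|y|=1$. If $|y-x|$ is small enough in terms of $x$ and $m$, there is a cell $Q$ with the following properties.
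\begin{enumerate}[(i)]
\item The vertices of $Q$ include those of $F_m$. The last move leading to $Q$ creates $v_m$ from the same two vertices as step $m$.
\item The coordinate vectors of $x$ and $y$ in $Q$ differ by at most $4^m|y-x|$.
\item We have $\theta=u\eta$ with $u$ a word and $\eta$ positive, where $Eu$ is an edge of $Q$ or of a cell obtained from $Q$ by right moves.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\beta>0$ smaller than all coordinates of $x$ in $F_0,\dots,F_m$, and smaller than all positive differences between them.

We first prolong the sequence of cells which leads to $E$. By Lemma~\ref{lem:standard}(i) we can make the two letters of $E$ last. If $\theta_1\neq\theta_2$, one more move replaces $E$ by $EL$ or $ER$, with $y$ still in the interior of this edge. Repeat this until both coordinates are below $\beta/2$ or there is a tie. At a tie, make one final move, which leaves $y$ with a single nonzero coordinate. In the last cell of the sequence, $y$ has at most one coordinate greater than $\beta/2$.

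Now follow the whole sequence from $\Delta_\pi$. Suppose that the current cell contains $x$ in its face $F_k$, where $k\leq m$. Call the distance between the coordinate vectors of $x$ and $y$ the \emph{error}. If the error is below $\beta$, the next cell also contains $x$, by the choice of $\beta$. If the loser belongs to $F_k$, then so does the winner, and the move performs step $k+1$ for $x$. Such a move at most doubles the error.

Call the other moves \emph{idle}. They do not change $F_k$, and they do not increase the coordinates of $y$ outside $F_k$. Once a letter $w\in F_k$ is last in a row, it wins all remaining moves of the current run of idle moves. Some other letter of $F_k$ follows $w$ in the other row, so no letter loses to $w$ twice in this run. Hence a whole run of idle moves at most doubles the error.

Suppose that $2\cdot4^m|y-x|<\beta/2$. By induction, as long as at most $m$ steps have been performed, the error is below $\beta/2$, and so $y$ has two coordinates greater than $\beta/2$. Therefore step $m$ is performed, and the cell $Q$ which it produces is not the last one. This cell has the stated properties.
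\end{proof}

\begin{lem}\label{lem:retract}
For every $\epsilon>0$ there are $\delta>0$, a point $v\in B(x,\epsilon)$ and a finite set $\mathcal E$ of edges, with a distinguished member $E_*$, such that:
\begin{enumerate}[(i)]
\item Each $E'\in\mathcal E$ other than $E_*$ has $v$ as a column. Its stations close enough to $v$ are linked in $B(x,\epsilon)$ to stations on $E_*$.
\item Let $E$ be any edge and let $y=E\theta\in B(x,\delta)$ with $\theta$ positive. Then $\theta=u\eta$ with $u$ a word and $\eta$ positive, and there is a polygonal path of frames $H_t$ from $Eu$ to a subedge $H_1$ of a member of $\mathcal E$, such that
\[ H_t\eta\in B(x,\epsilon)\ \text{ for all }t,\qquad |H_1\eta|\geq|y|/(2n). \]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $m$ so that $\sigma_m<\epsilon/(4n)$ and so that $v=v_m$ satisfies $x_v|v|\geq1/n$. Then $v\in B(x,\epsilon)$. Let $E_*$ be the edge formed by the two vertices from which $v$ is created.

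Normalize $y$, and take $Q,u,\eta$ from Lemma~\ref{lem:shadow}. In the coordinates $z=\sum z_ww$ of $Q$, define linear functions
\[ \psi(z)=\sum_{w\in F_m}z_w\bigl|w-|w|x\bigr|+2|v|\sum_{w\notin F_m}z_w|w|,\qquad \phi(z)=\psi(z)-\epsilon z_v|v|. \]
For $z\in Q$ we have $\bigl|z-|z|x\bigr|\leq\psi(z)$. Also $\phi(x)<-3\epsilon/(4n)$. Since
\[ \sum_{w\notin F_m}y_w|w|=1-\sum_{w\in F_m}y_w|w|, \]
the value $\phi(y)$ is a fixed continuous function of the coordinates $y_w$ with $w\in F_m$. By Lemma~\ref{lem:shadow}(ii), we can choose $\delta$, independently of $E$ and $Q$, so that $\phi(y)\leq-\epsilon/(2n)$.

Descend from $Eu$ to $Q$ with this $\phi$. Every vector $z=H_t\eta$ on the way satisfies
\[ \psi(z)<\epsilon z_v|v|\leq\epsilon|z|,\qquad z_v|v|\geq1/(2n). \]
So the path stays in $B(x,\epsilon)$. It ends at a vector $z=z_vv+z_pp$ on an edge $E'$ of $Q$ with columns $v$ and $p$. If $E'$ is a subedge of $E_*$, we are done. Otherwise Lemma~\ref{lem:step}, applied to the last move leading to $Q$, gives a segment of frames from $E'$ to a subedge of $E_*$. It moves $z$ through the vectors
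\begin{equation}\label{eq:last}
z'=z_vv+z_ps,
\end{equation}
where $s$ runs from $p$ to a column of $E_*$. In particular $|s|\leq|v||p|$.

If $p\notin F_m$, then $\bigl|z'-|z'|x\bigr|\leq\psi(z)<\epsilon|z'|$ and $|z'|\geq1/(2n)$. In this case we append the segment to our path. If $p\in F_m$, we stop at $E'$ and include $E'$ in $\mathcal E$. Only finitely many edges arise in this way. For them (i) follows from \eqref{eq:last} by letting $z_p/z_v\to0$.
\end{proof}

\begin{lem}\label{lem:slide}
For every $\epsilon>0$ there is $\delta>0$ such that any two stations in $B(x,\delta)$ which lie on a common edge are linked in $B(x,\epsilon)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:retract} with $\epsilon/2$. Then apply Proposition~\ref{prop:edge} with $\epsilon/2$ to each $E'\in\mathcal E$. Write the exceptional points as $E'\xi$, with $\xi$ a primitive integer vector, and let $K$ bound their norms. Since $x$ is not rational, we may shrink $\delta$ so that every integer vector representing a point of $B(x,\delta)$ has norm greater than $2nK$.

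Let $y=E\theta$ be any point of the segment between the two stations. Take the path of Lemma~\ref{lem:retract}(ii), ending at $H_1=E'u'$. We claim that $H_1\eta$ is not exceptional. This is clear if $\theta$ has irrational slope. Otherwise scale $\theta$ to be a primitive integer vector. Then $u'\eta$ is primitive too, and $|E'u'\eta|\geq|y|/(2n)>K$.

For $\eta'\in O$ close to $\eta$, the path $H_t\eta'$ stays in $B(x,\epsilon/2)$ and ends at a station on $E'$ close to $H_1\eta$. So all stations on $E$ near $y$ are linked to each other in $B(x,\epsilon)$. The lemma follows, because the segment is connected and stations are dense in it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Take $\delta_1\leq\epsilon$ from Lemma~\ref{lem:slide}. Apply Lemma~\ref{lem:retract} with $\delta_1$ in place of $\epsilon$, to get $\delta$, $v$ and $\mathcal E$. A station in $B(x,\delta)$ is linked in $B(x,\delta_1)$ to a station on some $E'\in\mathcal E$. If $E'\neq E_*$, use Lemma~\ref{lem:slide} to move close to $v$, and then Lemma~\ref{lem:retract}(i) to reach a station on $E_*$ in $B(x,\delta_1)$. Any two such stations on $E_*$ are linked in $B(x,\epsilon)$, again by Lemma~\ref{lem:slide}.
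\end{proof}

\section{Connecting Ergodic and Minimal IETs}\label{sec:connecting}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the genus is at least $2$. Stations are dense, by (R3). Given $y\in\Erg(\pi)$, choose stations $y_k\to y$. By Proposition~\ref{prop:local}, for large $k$ we can link $y_k$ to $y_{k+1}$ by paths which shrink to $y$. Concatenating them, as in \cite[\S7]{CH14}, gives paths of arbitrarily small diameter from a station to $y$. They lie in $\Tow_\alpha(\pi)\cup\{y\}$.

Together with Corollary~\ref{cor:global}, this shows that $X$ is path-connected. Now let $x\in X$, and let $\epsilon,\delta$ be as in Proposition~\ref{prop:local}. Any $y\in X\cap B(x,\delta)$ is joined to a station within $X\cap B(x,\delta)$, and hence to $x$ within $X\cap B(x,\epsilon)$. So the path components of open subsets of $X$ are open. This proves (i).

For (ii) we use the usual parametrization of invariant measures by length vectors \cite{V78}. Let $T_\lambda$ be minimal, and let $\mu$ be an ergodic invariant probability measure. The measures $\mu_s=(1-s)\mathrm{Leb}+s\mu$ have no atoms and have full support. So $t\mapsto\mu_s[0,t)$ is a homeomorphism which conjugates $T_\lambda$ to the IET with lengths $\mu_s(I_a)$. As $s$ runs from $0$ to $1$, this gives a segment in $\Min(\pi)$ from $\lambda$ to a point of $\Erg(\pi)$. Now apply (i).

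Finally, suppose that the genus is $1$, and let $a,b$ cross. The linear forms $\omega(e_c,\cdot)$ span a space of dimension two over $\QQ$. On the hyperplane $\omega(e_a+e_b,\cdot)=0$, all translations are therefore rational multiples of one number, and all orbits are finite. The segment from $e_a$ to $e_b$ contains points of $\Tow_\alpha(\pi)$ on both sides of this hyperplane.
\end{proof}

\begin{prop}\label{prop:wall}
For every irreducible $\pi$ there is a hyperplane which separates $\Delta_\pi$, and on which every IET with positive lengths has an interval of points of period two.
\end{prop}
\begin{proof}
Let $a$ and $b$ be the last letters of the top and bottom rows. The form $f=\omega(e_a+e_b,\cdot)$ has opposite signs at $e_a$ and $e_b$. If all lengths are positive, the points near the right end of $I_b$ are mapped into $I_a$. After two steps they have moved by $f(\lambda)$.
\end{proof}

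The uniquely ergodic IETs with rationally independent lengths are dense. So none of our three sets remains connected when it is restricted to positive lengths.

In the suspended foliation, the periodic orbits of Proposition~\ref{prop:wall} are closed leaves in a fixed isotopy class. By continuity, this curve has intersection number zero with every foliation on the hyperplane, including those with some zero lengths. So the IETs which give arational uniquely ergodic foliations never form a connected set. This answers \cite[Question 5]{CH14}.

\section{Loops from Four Letters}\label{sec:four}
Let $(v,p,q,w)$ be a symmetric chart. The two right moves cut it into the charts $\{\lambda_v\geq\lambda_w\}$ and $\{\lambda_v\leq\lambda_w\}$. Both have genus $2$ and contain the segment from $p$ to $q$. Given irrational points $y,y'$ of this segment, Theorem~\ref{thm:main} joins them by a uniquely ergodic path in each half. We obtain a loop $\Gamma(y,y')$ in $\UE(\pi)$. It can be chosen as small as we like if $y'$ is close enough to $y$.

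Suppose that $(f_1,f_2):\Min(\pi)\to\RR^2\setminus\{0\}$ is continuous, that $f_1$ has the sign of $\lambda_w-\lambda_v$ on the chart, and that $f_2(y)f_2(y')<0$. Then the image of $\Gamma(y,y')$ has winding number $\pm1$, so the loop is essential. We construct such maps in two situations.

\begin{proof}[Proof of Theorem~\ref{thm:loops}(ii)]
Use the chart $(e_i,e_j,e_{j+1},e_k)$. Choose a rational number $r$ strictly between the values of $\lambda_{j+1}/\lambda_j$ at $y$ and $y'$. For $\lambda\in\Delta_\pi$ put
\[ f_1(\lambda)=\sum_{a\neq j,j+1}\omega(e_j,e_a)\lambda_a,\qquad
f_2(\lambda)=\min\{\lambda_{j+1}-r\lambda_j,\ \lambda_j+\lambda_{j+1}-\tfrac12\}. \]
The image under $T_\lambda$ of $J=I_j\cup I_{j+1}$ is $J+f_1(\lambda)$. Suppose that $T_\lambda$ is minimal and $f_1(\lambda)=0$. Then either $J$ is empty, or $J$ is the whole interval and $T_\lambda$ is an irrational rotation. In both cases $f_2(\lambda)\neq0$. The sign conditions are immediate.
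\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
By \cite[Theorem 3.1]{F16}, every Rauzy class contains a piecewise order reversing permutation. Such a permutation exchanges $1$ and $n$, and it reverses each block of some partition of $\{2,\dots,n-1\}$ into consecutive blocks. In genus at least $2$ some block has more than one letter, so Theorem~\ref{thm:loops}(ii) applies.

By inclusion and exclusion, the number of permutations with no $j$ such that $\pi(j)=\pi(j+1)+1$ is
\[ \sum_{l=0}^{n-1}(-1)^l\binom{n-1}{l}(n-l)!\sim n!/e. \]
Suppose that there is such a $j$, but no suitable $i$ or no suitable $k$. Merging $j$ and $j+1$ gives a permutation of $n-1$ letters with a marked left-to-right maximum or right-to-left minimum. There are $O((n-1)!\log n)$ of these. Finally, only $o(n!)$ permutations are reducible.
\end{proof}

The next lemma is a form of McMullen's theorem that an IET with zero flux is not minimal \cite[\S2]{Mc03}. We include a proof.

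\begin{lem}\label{lem:flux}
Let $\pi$ have genus $2$. Let $\gamma_1,\gamma_2\in\ZZ^n$ satisfy $\omega(\gamma_1,\gamma_2)=0$, and suppose that the forms $f_i=\omega(\gamma_i,\cdot)$ are linearly independent. Then $f_1,f_2$ have no common zero in $\Min(\pi)$.
\end{lem}
\begin{proof}
Let $\lambda$ be such a zero. Modulo the kernel of $\omega$, the $\gamma_i$ span a Lagrangian plane, so $\lambda\equiv s_1\gamma_1+s_2\gamma_2$ for some real $s_1,s_2$. Let $g$ be the integer-valued function equal to $\omega(e_a,\gamma_1)$ on $I_a$, and let $g_k$ be its Birkhoff sums. Then $\int g=\omega(\lambda,\gamma_1)=0$ and
\[ T_\lambda^kt\in t+s_1g_k(t)+s_2\ZZ. \]
The points $T_\lambda^kt$ are distinct and lie in $[0,1)$. So there is a constant $C$ such that each sequence $g_k(t)$ takes each value at most $C$ times. As its increments are bounded, the sequence tends to $+\infty$ or to $-\infty$.

Let $D_\pm$ be the corresponding invariant sets of points. If $D_+$ is nonempty, it is dense. For each $K$, the set $\{\sup_kg_k>K\}$ contains a right neighbourhood of every point of $D_+$, and hence an open dense set. So $D_+$ is residual if it is nonempty. The same holds for $D_-$, so one of the two is empty, say $D_-$. Then $\limsup g_k/k\geq1/C$ everywhere. By the ergodic theorem this contradicts $\int g=0$.
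\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}(i) in genus $2$]
By (R3) and Lemma~\ref{lem:standard}, every nonempty open subset of $\Delta_\pi$ contains a symmetric chart $(v,p,q,w)$. Take $\gamma_1=v+w$ and $\gamma_2=p+q$, so that $\omega(\gamma_1,\gamma_2)=0$. On the chart,
\[ f_1=\lambda_w-\lambda_v,\qquad f_2=\lambda_q-\lambda_p+2f_1. \]
Choose $y,y'$ on opposite sides of $p+q$ and apply Lemma~\ref{lem:flux}.
\end{proof}

\section{Loops in Hyperelliptic Classes}\label{sec:hyp}
It remains to prove Theorem~\ref{thm:loops}(i) for hyperelliptic permutations on $n\geq6$ letters. In this section $\pi$ is the symmetric permutation on $n\geq6$ letters, and we work in the interior $\Delta^\circ$ of $\Delta_\pi$.

\begin{prop}\label{prop:hyp}
Every cell $Q\subset\Delta^\circ$ with symmetric permutation contains a loop of uniquely ergodic IETs which is nonzero in $H_1(\Min(\pi)\cap\Delta^\circ;\ZZ)$.
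\end{prop}

This suffices. By (R3), the simplex of any permutation in the Rauzy class of $\pi$ can be identified with a cell in $\Delta^\circ$. By (R1), the identification respects minimality and unique ergodicity. Each nonempty open subset of that cell contains a symmetric cell, again by (R3).

\subsection{Connections}
For $1\leq j\leq n-1$ put $c_j=\lambda_1+\dots+\lambda_j$ and $b_j=\lambda_{j+1}+\dots+\lambda_n$. These are the discontinuities of $T=T_\lambda$ and of $T^{-1}$. We read their indices modulo $n-1$. A \emph{connection from $p$ to $q$} is an orbit segment $b_p,\dots,T^kb_p=c_q$, with $k\geq0$, which contains no earlier $c_j$. It then contains no later $b_j$ either.

Let $\iota(t)=1-t$. The map $\iota T$ reflects the interior of each $I_a$. So $\iota$ carries a connection from $p$ to $q$ to a connection from $q$ to $p$, its \emph{mirror}. Before its last point, the mirror visits the same intervals in the reverse order.

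\begin{lem}\label{lem:mirror}
If $p\neq q$, then a connection from $p$ to $q$ and its mirror together form the set of jumps of a $T$-invariant step function $[0,1)\to\ZZ/2$. In particular $T$ is not minimal.
\end{lem}
\begin{proof}
The two connections have different last points, so they are disjoint. Let $f(t)$ be the parity of the number of their points in $[0,t]$. The reflection $\iota$ exchanges the two connections. The reflection of the interior of $I_a$ exchanges their parts in that interior. So each of these reflections preserves a set of jumps of even size, and hence preserves $f$ off a finite set. By right continuity, $f\circ T=f$.
\end{proof}

\subsection{A cocycle}
We record itineraries by power series, in the manner of kneading theory \cite{MT88}. Let $\xi_1,\dots,\xi_{n-1}$ be the standard basis of $\QQ[[z]]^{n-1}$. Give the letters weights $m_a$ and values $g_a$ as follows:
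\[ m_a=2,\quad g_a=\xi_{a-1}+\xi_a\quad(1<a<n),\qquad m_1=m_n=1,\quad g_1=g_n=\frac{\xi_{n-1}+\xi_1}{1+z}. \]
Write $t^+$ and $t^-$ for the right and left sides of a point $t$. If $t^\pm$ has itinerary $a_0a_1\dots$, put
\[ \Theta^\pm(t)=\sum_{k\geq0}z^{m_{a_0}+\dots+m_{a_{k-1}}}g_{a_k},\qquad P_j^\pm=\xi_j+z^2\Theta^\pm(b_j). \]
The side $c_j^\pm$ is mapped to $b_{j\pm1}^\pm$. This takes one step, except for $c_{n-1}^+$ and $c_1^-$, which take two steps through the letters $1$ and $n$. In all cases
\[ \Theta^\pm(c_j)=\xi_j+P^\pm_{j\pm1}. \]
Give a connection with itinerary $a_0\dots a_{k-1}$ the weight $m=2+\sum_{i<k}m_{a_i}$. Its mirror has the same weight. If it goes from $p$ to $q$, then
\begin{equation}\label{eq:kneading}
P_p^+-P_p^-=z^m\nu_q,\qquad\text{where }\nu_q=P^+_{q+1}-P^-_{q-1}.
\end{equation}

Fix $N\geq2$ and work modulo $z^{N+1}$. Then $P_j^\pm$ depends only on the \emph{initial itinerary} of $b_j^\pm$, that is, on the letters $a_k$ with $2+\sum_{i<k}m_{a_i}\leq N$. Call a connection \emph{short} if it has weight at most $N$. Call an index $j$ \emph{free} if no short connection starts at $j$. This is an open condition on $\lambda$, and it implies $P_j^+=P_j^-$.

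Call $\lambda$ \emph{regular} if all indices are free. The regular points with given initial itineraries form a \emph{chamber}. A chamber is a convex set defined by finitely many strict linear inequalities with integer coefficients. On each chamber the $P_j$ are constant, and so are the sums
\[ A_r=\sum_{j=1}^{r-1}P_j\wedge P_{j+1}\qquad(1\leq r\leq n-1). \]

Moving $\lambda$ in the direction $e_n-e_1$ decreases every $c_j$, and increases every $b_j$ and every translation. This has two consequences. First, the points which are not regular lie in finitely many hyperplanes, all transverse to $e_n-e_1$. Second, for any $\lambda$ and all small $s>0$, the point $\lambda\pm s(e_n-e_1)$ lies in a chamber $C^\pm(\lambda)$ on which $P_j=P_j^\pm(\lambda)$.

Suppose that $r<r'$ are free at $\lambda$. The value of $A_{r'}-A_r$ on $C^+(\lambda)$, minus its value on $C^-(\lambda)$, is
\[ \sum_{j=r}^{r'-1}\Bigl((P_j^+-P_j^-)\wedge P^+_{j+1}+P_j^-\wedge(P^+_{j+1}-P^-_{j+1})\Bigr)=\sum_{r<p<r'}(P_p^+-P_p^-)\wedge\nu_p. \]
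Substitute \eqref{eq:kneading}. A connection from $p$ to $p$ contributes zero. A connection between two different indices in $(r,r')$ cancels against its mirror. So this difference equals
\begin{equation}\label{eq:jump}
\sum z^m\,\nu_q\wedge\nu_p,
\end{equation}
summed over the short connections from some $p\in(r,r')$ to some $q\notin(r,r')$.

Let $G\subset\Delta^\circ$ be the set of points which are regular or minimal. Every point of $G$ has a free index. Indeed, if a connection starts at every index, then the orbit of $b_1$ returns to the finite set $\{b_j\}$ infinitely often, and so it is periodic.

\begin{lem}\label{lem:constant}
If $r<r'$ are free at $\lambda\in G$, then $A_{r'}-A_r$ takes a single value on the regular points near $\lambda$.
\end{lem}
\begin{proof}
We may assume that $\lambda$ is minimal. Suppose that points tending to $\lambda$ have short connections from $p$ to $q$. After passing to a subsequence, these converge to a chain of short connections of $\lambda$. The chain starts at $p$ and ends at $q$, and whenever one connection ends at $j$, the next starts at $j\pm1$. By Lemma~\ref{lem:mirror}, each connection of the chain has equal initial and final indices. These indices are not free, so the chain cannot pass $r$ or $r'$.

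Hence the sum \eqref{eq:jump} is empty throughout a small ball around $\lambda$. Any two regular points of this ball are joined in it by a path which crosses the hyperplanes one at a time. The value of $A_{r'}-A_r$ does not change at any crossing.
\end{proof}

The sets on which a given index is free form an open cover of $G$. By Lemma~\ref{lem:constant}, the differences $A_{r'}-A_r$ define a locally constant \v{C}ech cocycle for this cover, and hence a homomorphism $\kappa$ on $H_1(G;\ZZ)$. To evaluate $\kappa$ on a loop, cut the loop into arcs, each with an index which is free throughout. Then add up $A_{r'}-A_r$ over the points where the chosen index changes from $r$ to $r'$.

\subsection{A loop on which the cocycle is nonzero}
\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Number the letters of $Q$ from $1$ to $n$, and let the letter $1$ win a right move. The next right move cuts the result into two cells $Q^+$ and $Q^-$ with a common facet $W$. In the coordinates $\mu$ of $Q$, this facet is $\{\mu_1=\mu_{n-1}+\mu_n\}$. In either cell, deleting the letter opposite $W$ leaves a reducible permutation. It consists of two exchanged letters on the left, followed by the symmetric permutation of $2,\dots,n-2$ on the right. Let $W_1$ and $W_2$ be the faces spanned by the right and left groups of letters.

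Choose uniquely ergodic vectors $x$ in $W_1$ and $y$ in $W_2$, each with rationally independent coordinates in its face. Scale them so that $|x|+|y|=1$ and $|x|\neq|y|$, and put $\lambda=x+y$. Then $T=T_\lambda$ has no periodic points and exactly two minimal components $Y_1,Y_2$. These are finite unions of intervals, and they meet $I_a$ in sets of measure $x_a$ and $y_a$.

\smallskip
\textbf{Step 1: the jump at $\lambda$.}
Off a finite set, $\iota$ conjugates $T$ to $T^{-1}$. So it permutes the two components, and it preserves each because their measures differ. Colour each side $t^\pm$ by the component containing it. Then $b_j^-$, $c_j^+$ and $b_{j+1}^+$ have the same colour.

There are finitely many points whose two sides have different colours, and none is periodic. So each of them lies on a connection made of such points. If this connection goes from $p$ to $q$, then $b_p^+$, $c_q^+$ and $b_q^-$ have the same colour, so $p\neq q$. Conversely, by Lemma~\ref{lem:mirror}, any connection between different indices and its mirror make up the whole boundary between $Y_1$ and $Y_2$. Hence there is exactly one such pair of connections, say between $p$ and $q$. The colour of $b_j$ is constant on each of the two arcs of indices between $p$ and $q$, and the two arcs have different colours.

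Each colour occurs at some $b_j^+$. If a connection started at every $b_j^+$ of one colour, there would be a periodic orbit. So there are indices $r,r'$ at which no connection starts, with $b_r\in Y_1$ and $b_{r'}\in Y_2$. They lie on different arcs, and the forward orbits of $b_r,b_{r'}$ stay in the interiors of their components.

Let $N$ be the weight of the connection from $p$ to $q$, and put $C^\pm=C^\pm(\lambda)$. By \eqref{eq:jump}, the values of $A_{r'}-A_r$ on $C^+$ and $C^-$ differ by
\begin{equation}\label{eq:value}
\pm z^N(\xi_{q+1}-\xi_{q-1})\wedge(\xi_{p+1}-\xi_{p-1}).
\end{equation}
This is nonzero, because $\{p\pm1\}\neq\{q\pm1\}$ modulo $n-1\geq5$.

\smallskip
\textbf{Step 2: charts in the closed chambers.}
Let $\ell>0$ be one of the inequalities defining $C^+$ or $C^-$. Then $\ell(\lambda)$ is the length of the interval between a point of the orbit of some $b_j^\pm$ and an endpoint of the $I_a$ containing it. The numbers $\ell(x)$ and $\ell(y)$ are the measures of the parts of this interval in $Y_1$ and $Y_2$. To see this, note that $h(t)=\mathrm{Leb}(Y_1\cap[0,t))$ satisfies $h(Tt)=h(t)+\omega(e_a,x)$ on $I_a$, and likewise for $Y_2$.

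It follows that $\ell(x),\ell(y)\geq0$, that $r$ is free at $x$, and that $r'$ is free at $y$. If $\ell(x)=0$, then $\ell$ vanishes on $W_1$ by rational independence, and similarly for $y$ and $W_2$. In particular, the equation of the connection from $p$ to $q$ holds on $W$. So $C^+$ and $C^-$ lie on opposite sides of the hyperplane of $W$. We name the cells so that $Q^\pm$ is on the side of $C^\pm$.

Starting from $Q^+$, make right and left moves alternately, always keeping $\lambda$ in the chart. Let $a$ be the letter of length zero. Apart from moves which $a$ loses, the right moves run the Rauzy induction of $x$, and the left moves run the mirror induction of $y$. By (R2), the two groups of vertices converge as points to $x$ and to $y$.

The letter $a$ loses infinitely many right moves. Indeed, by irreducibility it follows a letter of the right group in some row. Until $a$ loses a right move, the total length of the letters of that group which precede it in that row stays constant. But these lengths tend to $0$. In the same way, $a$ loses infinitely many left moves. After $k$ moves its vertex is therefore $v+x^{(k)}+y^{(k)}$. Here $v$ is fixed, and $x^{(k)},y^{(k)}$ are vectors in $W_1,W_2$ whose norms tend to infinity and whose directions tend to $x,y$.

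Now let $\ell>0$ be an inequality defining $C^+$. If $\ell(x)=\ell(y)=0$, then $\ell$ vanishes on $W$, and so $\ell\geq0$ on $Q^+$. Otherwise $\ell(v+x^{(k)}+y^{(k)})\to\infty$, and on each of the other vertices $\ell$ is either zero or eventually positive. So for large $k$ we obtain a chart in $Q\cap\overline{C^+}$ which contains $x$ and $y$. In the same way we obtain one in $Q\cap\overline{C^-}$.

\smallskip
\textbf{Step 3: the loop.}
Both charts are irreducible and have the genus of $\pi$. By Theorem~\ref{thm:main}, each contains a uniquely ergodic path from $x$ to $y$. These two paths form a loop in $Q$. Keeping $x$ and $y$ fixed, push the rest of each path along straight lines into the open convex set $C^+$ or $C^-$. This is a homotopy in $G$. On the new loop, $r$ is free except possibly at $y$, and $r'$ is free except possibly at $x$. So we can change index once in $C^+$ and once in $C^-$, and $\kappa$ takes the nonzero value \eqref{eq:value}. Since $\Min(\pi)\cap\Delta^\circ\subset G$, the proposition follows.
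\end{proof}

\begin{thebibliography}{xxxxx}
\bibitem[CH14]{CH14} Chaika, J; Hensel, S: \textit{The set of uniquely ergodic IETs is path-connected.} arXiv:1405.0767 (2014).
\bibitem[CH19]{CH19} Chaika, J; Hensel, S: \textit{Path-connectivity of the set of uniquely ergodic and cobounded foliations.} arXiv:1909.03668 (2019).
\bibitem[F16]{F16} Fickenscher, J: \textit{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes.} Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1212.6742.
\bibitem[G14]{G14} Gabai, D: \textit{On the topology of ending lamination space.} Geom. Topol. 18 (2014); arXiv:1105.3648.
\bibitem[KH95]{KH95} Katok, A; Hasselblatt, B: \textit{Introduction to the modern theory of dynamical systems.} Cambridge University Press, 1995.
\bibitem[KS67]{KS67} Katok, A; Stepin, A: \textit{Approximations in ergodic theory.} Uspehi Mat. Nauk 22 (1967), no. 5, 81--106.
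\bibitem[M82]{M82} Masur, H: \textit{Interval exchange transformations and measured foliations.} Ann. of Math. (2) 115 (1982), 169--200.
\bibitem[Mc03]{Mc03} McMullen, C: \textit{Teichm\"uller geodesics of infinite complexity.} Acta Math. 191 (2003), 191--223.
\bibitem[MT88]{MT88} Milnor, J; Thurston, W: \textit{On iterated maps of the interval.} Dynamical systems, Lecture Notes in Math. 1342, Springer, 1988, 465--563.
\bibitem[V78]{V78} Veech, W: \textit{Interval exchange transformations.} J. Analyse Math. 33 (1978), 222--272.
\bibitem[V82]{V82} Veech, W: \textit{Gauss measures for transformations on the space of interval exchange maps.} Ann. of Math. (2) 115 (1982), 201--242.
\bibitem[Vi06]{Vi06} Viana, M: \textit{Ergodic theory of interval exchange maps.} Rev. Mat. Complut. 19 (2006), 7--100.
\end{thebibliography}
\end{document}
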